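\documentclass[12pt]{article}
\usepackage[margin=.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=(\alph*),leftmargin=*,itemsep=0pt,topsep=2pt}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\indep}{\perp\!\!\!\perp}

\title{Estimating Average Treatment Effects with Projected Instrumental Variables When the Projection Space Is Unknown}
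\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The projected instrumental variable theorem of Chen and Cui identifies the average treatment effect when the violation of instrument validity lies in a known subspace. We let this subspace be an unknown member of an arbitrary family and give a necessary and sufficient condition for identification. The condition involves only sums of two members of the family. When at least $\gamma$ of $d$ instruments are valid, it replaces the first-stage interactions of order $d-\gamma+1$ required by earlier projection methods with an exact condition on the graph of two-way interactions. The majority rule is the additive case, and one valid instrument of unknown identity suffices exactly when every pair of instruments interacts. For finite families we construct a uniformly root-$n$ estimator and uniformly valid confidence sets, and we show that the dependence of the error on instrument strength and on the size of the family cannot be improved in general. If the valid instruments may differ across $m$ covariate strata, identification persists, but without the relevance condition of Chen and Cui the minimax rate becomes $\{m/(n\log m)\}^{1/2}$.
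\end{abstract}
\noindent{\bf keywords:} Average treatment effect, Interaction graph, Invalid instrumental variable, Majority rule, Minimax rate, Projection operator

\section{Introduction}
\subsection{Background}
An analyst with several candidate instrumental variables (IVs) often believes that some of them are valid without knowing which. In linear models, the effect can then be recovered under the majority rule \citep{han2008,kang2016} or the plurality rule \citep{guo2018}. For a constant effect and binary instruments, \citet{sun2023} showed that $\gamma$ valid instruments out of $d$ suffice for any $\gamma\ge1$, even if the invalid ones affect the outcome arbitrarily. Their result requires the treatment to be correlated with an interaction of at least $d-\gamma+1$ instruments.

\citet{chen2026} place this construction in a general framework that allows covariates, continuous instruments and heterogeneous effects. They call $Z$ a projected IV (PIV) if its violation of the IV assumptions lies in a known Hilbert subspace $\cS$. Their Theorem~1 identifies the average treatment effect (ATE) provided that the first stage stays uniformly away from $\cS$.

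When the valid instruments are unknown, one space $\cS$ must contain the violations arising from every possible valid set, and hence their whole linear span. This is why high-order interactions appear. With ten instruments of which two are valid, both papers need an interaction of order at least nine. The assumptions, however, place the violation in a union of subspaces, which is much smaller than its span. We determine exactly how much relevance such a union requires.

\subsection{Our contributions}
We make four contributions. First, Theorem~\ref{thm:id} gives a necessary and sufficient condition for identification when $\cS$ is an unknown member of any family, together with an explicit formula. Theorem~1 of \citet{chen2026} corresponds to a family with one member. Second, Theorem~\ref{thm:inter} and Corollary~\ref{cor:graph} solve the identification problem for $\gamma$ valid instruments out of $d$, for all $\gamma$ and $d$. Only main effects and two-way interactions matter. The theorem also covers models in which every instrument is invalid. Third, Theorem~\ref{thm:est} gives uniform root-$n$ inference, and Theorem~\ref{thm:lower} gives matching lower bounds. Fourth, Theorem~\ref{thm:strata} gives the minimax rate when validity depends on a discrete covariate.

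Section~\ref{sec:frame} treats identification and Section~\ref{sec:est} treats estimation. Section~\ref{sec:iv} applies both to invalid IVs, and Section~\ref{sec:minimax} contains the minimax results. Section~\ref{sec:lit} describes the closest earlier work and the sources of our techniques. Proofs are in the Appendix.

\subsection{Notation}
We observe $n$ independent copies of $O=(X,Z,A,Y)$, with covariates $X$, instruments $Z=(Z_1,\dots,Z_d)$, treatment $A\in\{0,1\}$ and outcome $Y=Y(A)$. The potential outcomes $Y(0),Y(1)$ are square-integrable. For $\nu\subseteq\{1,\dots,d\}$, the subvectors $Z_\nu$ and $Z_{-\nu}$ collect the coordinates inside and outside $\nu$. Put
\begin{gather*}
\pi(Z,X)=\E[A\mid Z,X],\qquad \xi(Z,X)=\E[Y\mid Z,X],\\
h(X)=\E[Y(1)-Y(0)\mid X],\qquad \psi=\E[h(X)].
\end{gather*}
We call $\pi$ the first stage and $s=\xi-\pi h$ the violation. We write $1_B$ for $I\{X\in B\}$ and $\|\cdot\|_p$ for the $L_p$ norm. A causal law is a joint law of $(X,Z,A,Y(0),Y(1))$.

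\section{Projected IV with an unknown projection space}\label{sec:frame}
\subsection{A toy example}
Let $X$ be empty, let $Z$ be uniform on $\{-1,1\}^3$, and suppose that
\[
\pi(Z)=\tfrac12+\tfrac18(Z_1Z_2+Z_1Z_3+Z_2Z_3),\qquad \E[Y-\psi A\mid Z]=s(Z).
\]
Assume that at least one instrument is valid, so that $s$ is an arbitrary function of two unknown coordinates. The span of all such functions contains $\pi$. Any projection that removes every possible violation therefore removes the first stage too.

Now consider the three ratios $\psi_{ij}=\E[Z_iZ_jY]/\E[Z_iZ_jA]$, $i<j$. If $s$ does not depend on $Z_i$ or does not depend on $Z_j$, then $\E[Z_iZ_js(Z)]=0$ and $\psi_{ij}=\psi$. At least two of the three ratios thus equal $\psi$, and so does their median. Each ratio protects against only two of the three possible violation spaces.

\subsection{Pairwise relevance}
We use the following definitions of \citet{chen2026}.

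\begin{definition}\label{def:piv}
A closed subspace $\cS$ with $L_2(X)\subseteq\cS\subseteq L_2(Z,X)$ is proper if it is stable under multiplication by bounded functions of $X$. The instrument $Z$ is an $\cS$-PIV if $\E[Y(0)\mid Z,X]\in\cS$ and
\[
\mathrm{Cov}\{Af(Z,X),\,Y(1)-Y(0)\mid X\}=0\quad\text{for all }f\in\cS^\perp,
\]
where the orthogonal complement is taken in $L_2(Z,X)$.
\end{definition}

The space $\cS^\perp$ is stable under the same multiplications. Hence the projection onto $\cS$ commutes with them, and $\E[fg\mid X]=0$ for $f\in\cS^\perp$ and $g\in\cS$. The first half of the next proposition is Theorem~3(c) of \citet{chen2026}.

\begin{proposition}\label{prop:obs}
If $Z$ is an $\cS$-PIV, then $s\in\cS$. Conversely, if a law of $O$ satisfies $\xi-\pi g\in\cS$ for some $g\in L_2(X)$, then it is generated by a causal law under which $Z$ is an $\cS$-PIV and $h=g$.
\end{proposition}

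Let $\fS=\{\cS_\lambda:\lambda\in\Lambda\}$ be any nonempty family of proper subspaces. We call $Z$ an \emph{$\fS$-PIV} if it is an $\cS_\lambda$-PIV for some unknown $\lambda$. For $\lambda,\mu\in\Lambda$, possibly equal, let $\cS_{\lambda\mu}$ be the closure of $\cS_\lambda+\cS_\mu$, which is again proper. Let $\rho_{\lambda\mu}$ be the projection of $\pi$ onto $\cS_{\lambda\mu}^\perp$, and define
\[
\kappa_{\lambda\mu}(X)=\E[\rho_{\lambda\mu}^2\mid X],\qquad
h_{\lambda\mu}(X)=\frac{\E[\rho_{\lambda\mu}Y\mid X]}{\kappa_{\lambda\mu}(X)},\qquad
\psi_{\lambda\mu}=\E[h_{\lambda\mu}(X)].
\]
An undefined ratio, or the mean of a nonintegrable $h_{\lambda\mu}$, is set to zero.

\begin{definition}
The instrument $Z$ is pairwise relevant if $\kappa_{\lambda\mu}(X)>0$ almost surely for all $\lambda,\mu\in\Lambda$.
\end{definition}

\subsection{Identification}
Fix the law of $(X,Z,A)$. We say that the ATE is \emph{identified} in a model if any two causal laws in the model with this marginal and the same law of $O$ have the same ATE.

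\begin{theorem}[Identification]\label{thm:id}
Consider the model in which $Z$ is an $\fS$-PIV.
\begin{enumerate}
\item The set of ATE values compatible with a given law of $O$ is
\[
\bigl\{\E[g(X)]:\ g\in L_2(X),\ \xi-\pi g\in\cS_\lambda\text{ for some }\lambda\bigr\}.
\]
\item The ATE is identified if and only if
\begin{equation}\label{eq:iff}
\pi1_B\notin\cS_\lambda+\cS_\mu\quad\text{for all }\lambda,\mu\in\Lambda\text{ and all }B\text{ with }\Pr(X\in B)>0.
\end{equation}
Pairwise relevance implies \eqref{eq:iff}, and is equivalent to it when these sums are closed.
\item Under pairwise relevance,
\[
\psi=\inf_{\lambda\in\Lambda}\ \sup_{\mu\in\Lambda}\ \psi_{\lambda\mu}.
\]
\end{enumerate}
The valid space may also depend on $X$. For finite $\Lambda$ and an unknown measurable rule $\ell(X)\in\Lambda$, put $\cS_\ell=\{f:I\{\ell(X)=\lambda\}f\in\cS_\lambda\text{ for all }\lambda\}$. If $Z$ is an $\cS_\ell$-PIV and is pairwise relevant for $\fS$, then $h(X)=\min_\lambda\max_\mu h_{\lambda\mu}(X)$ almost surely.
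\end{theorem}

For one space, part~(c) is the formula of \citet{chen2026} with weighting function $\pi$. Their hypothesis amounts to a uniform positive lower bound on $\kappa$, and part~(b) shows that positivity is the exact condition. For a larger family, their theorem must be applied to the closed span of all the $\cS_\lambda$, whereas Theorem~\ref{thm:id} uses two spaces at a time.

\begin{example}[Polynomial violation of unknown degree]
Let $X$ be empty, let $Z$ be uniform on an interval, and let $\cS_k$ consist of the polynomials of degree at most $k$, for $k\ge0$. The closed span is all of $L_2(Z)$. Nevertheless, the ATE is identified if and only if $\pi$ is not a polynomial.
\end{example}

The formula rests on an elementary stability property, used by \citet{juditsky2020} for unions of convex sets.

\begin{lemma}\label{lem:saddle}
For any real symmetric array $(M_{\lambda\mu})$, any index $\lambda_0$ and any $t\in\R$,
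\[
\Bigl|\inf_\lambda\sup_\mu M_{\lambda\mu}-t\Bigr|\le\sup_\mu|M_{\lambda_0\mu}-t|.
\]
\end{lemma}

\section{Estimation and inference}\label{sec:est}
\subsection{Debiased estimators for pairs}
Let $\Lambda$ have a fixed finite size $N$. We use cross-fitting with a fixed number of folds of equal size \citep{chernozhukov2018}. For each unordered pair $\{\lambda,\mu\}$, including $\lambda=\mu$, fit functions $\hat q(Z,X)$, $\hat h(X)$ and $\hat s\in\cS_{\lambda\mu}$ outside each fold. On that fold, evaluate
\[
\hat\varphi(O)=\hat h(X)+\hat q(Z,X)\{Y-A\hat h(X)-\hat s(Z,X)\}.
\]
Let $\hat\psi_{\lambda\mu}$ and $\hat\sigma^2_{\lambda\mu}$ be the sample mean and variance of these $n$ values. The natural target of $\hat q$ is $\rho_{\lambda\mu}/\kappa_{\lambda\mu}$, which gives the influence function of the adaptive estimator of \citet{chen2026} for the space $\cS_{\lambda\mu}$.

Let $\hat\Lambda=\{\lambda:\max_\mu|\hat\psi_{\lambda\mu}-\hat\psi_{\lambda\lambda}|\le n^{-1/4}\}$, replaced by $\Lambda$ if it is empty. Fix a level $\alpha=\alpha_1+\alpha_2<1$ with $\alpha_1,\alpha_2>0$. Let $I_{\lambda\mu}$ be the Wald interval with center $\hat\psi_{\lambda\mu}$ and standard error $\hat\sigma_{\lambda\mu}/\sqrt n$, at level $1-\alpha_1$ if $\lambda=\mu$ and $1-\alpha_2/N$ otherwise. Our estimator and confidence set are
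\[
\hat\psi=\min_{\lambda\in\hat\Lambda}\max_{\mu\in\hat\Lambda}\hat\psi_{\lambda\mu},\qquad
\hat C=\bigcup_{\lambda\in\Lambda}\bigcap_{\mu\in\Lambda}I_{\lambda\mu}.
\]

\subsection{Asymptotic theory}
Let $\mathcal P$ be a class of causal laws under each of which $Z$ is an $\cS_{\lambda_0}$-PIV for some $\lambda_0=\lambda_0(P)$.

\begin{assumption}\label{as:dml}
For a constant $C$, the following hold uniformly over $\mathcal P$, the folds and the pairs $\{\lambda_0,\mu\}$.
\begin{enumerate}
\item There is $q\in\cS_{\lambda_0\mu}^\perp$ with $\E[qA\mid X]=1$ and $\|q\|_3\le C$.
\item The variables $Y,h,s,\hat h,\hat s$ are bounded by $C$, and $\varphi=h+q(Y-Ah-s)$ has variance $\sigma^2_{\lambda_0\mu}\ge1/C$.
\item The errors $\delta_1=\|\hat q-q\|_2$ and $\delta_2=\|\hat h-h\|_2+\|\hat s-s\|_2$ satisfy $\delta_1+\delta_2=o_p(1)$ and $\delta_1\delta_2=o_p(n^{-1/2})$.
\end{enumerate}
\end{assumption}

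Nothing is required of the pairs that do not contain $\lambda_0$. Violations may be arbitrarily small, so the valid space need not be detectable.

\begin{theorem}[Uniform inference]\label{thm:est}
Suppose that Assumption~\ref{as:dml} holds, and put $\bar\sigma=\max_\mu\sigma_{\lambda_0\mu}$.
\begin{enumerate}
\item $\displaystyle\limsup_{n\to\infty}\sup_{P\in\mathcal P}P\Bigl(|\hat\psi-\psi|>\bar\sigma\sqrt{2\log(2N/\alpha)/n}\Bigr)\le\alpha$.
\item $\liminf_n\inf_{P\in\mathcal P}P(\psi\in\hat C)\ge1-\alpha$, and $\hat C$ has diameter $O_p(n^{-1/2})$ uniformly over $\mathcal P$.
\item Fix $P\in\mathcal P$. Suppose that for each $\lambda\ne\lambda_0$, $\hat\psi_{\lambda\lambda}$ has a probability limit different from $\psi$ and $\hat\sigma_{\lambda\lambda}=O_p(1)$. Then $\hat\psi=\hat\psi_{\lambda_0\lambda_0}$ and $\hat C\subseteq I_{\lambda_0\lambda_0}$ with probability tending to one.
\end{enumerate}
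\end{theorem}

Thus, when each wrong space would bias the analysis, $\hat\psi$ is asymptotically the estimator that one would use if the valid space were known.

\section{Application to invalid IV}\label{sec:iv}
\subsection{Identifying assumptions}
For $\nu\subseteq\{1,\dots,d\}$ and $0\le r<|\nu|$, define the proper subspace
\[
\cS_{\nu,r}=\overline{\textstyle\sum_{e\subseteq\nu,\,|e|\le r}L_2(Z_e,Z_{-\nu},X)}.
\]
Its elements depend arbitrarily on $Z_{-\nu}$ and contain interactions of order at most $r$ within $Z_\nu$. For $r=0$ they do not depend on $Z_\nu$. For $r\ge1$ every instrument may affect the outcome.

\begin{assumption}\label{as:valid}
With $W=(Z_{-\nu},X)$, there is an unmeasured confounder $U$ such that:
\begin{enumerate}
\item $Z_\nu\indep U\mid W$, and $Y(a)\indep(A,Z_\nu)\mid U,W$ for $a=0,1$;
\item $\E[Y(1)-Y(0)\mid W]=h(X)$;
\item either $\E[Y(1)-Y(0)\mid U,W]=h(X)$, or, for bounded functions $b_e$,
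\[
\Pr(A=1\mid U,Z,X)=c(Z,X)+\textstyle\sum_{e\subseteq\nu,\,|e|\le r}b_e(U,Z_e,W).
\]
\end{enumerate}
\end{assumption}

These are Assumptions~5.1--5.4 of \citet{chen2026}, with $r=|\nu|-\gamma_\dagger(\nu)$ in their notation and with the $b_e$ taken bounded. We call $\nu$ \emph{valid} if they hold with $r=0$. Boundedness is then no restriction, since $\E[b_\emptyset\mid W]$ can be moved into $c$.

\begin{proposition}\label{prop:valid}
Under Assumption~\ref{as:valid}, $Z$ is an $\cS_{\nu,r}$-PIV.
\end{proposition}

Shrinking $\nu$ enlarges $\cS_{\nu,r}$ and preserves the PIV property. If we know only $r$ and a lower bound $\gamma>r$ on $|\nu|$, the appropriate family is therefore
\[
\fS_{\gamma,r}=\{\cS_{\nu,r}:|\nu|=\gamma\}.
\]

The instruments may be discrete or continuous, and dependent. We need only a support condition of the kind used in Appendix~C of \citet{chen2026}. Let $Q$ be the law of $(Z,X)$ under which each $(Z_j,X)$ has its actual law and the $Z_j$ are independent given $X$.

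\begin{assumption}\label{as:supp}
The law of $(Z,X)$ and $Q$ are mutually absolutely continuous.
\end{assumption}

\subsection{Causal identification}
Given $X$, draw $Z$ and $Z'$ independently from the conditional law under $Q$. For $e\subseteq\{1,\dots,d\}$, define the mixed difference
\[
\Delta_ef=\sum_{c\subseteq e}(-1)^{|c|}f(Z'_c,Z_{-c},X).
\]
Call $e$ \emph{active at $x$} if $\Delta_e\pi$ is not almost surely zero given $X=x$. Thus $\{i\}$ is active if the first stage depends on $Z_i$, and $\{i,j\}$ is active if it has a nonzero difference-in-differences in $(Z_i,Z_j)$. A \emph{link} between $\nu$ and $\mu$ is a set $\nu'\cup\mu'$ with $\nu'\subseteq\nu$, $\mu'\subseteq\mu$ and $|\nu'|=|\mu'|=r+1$.

\begin{theorem}[Interaction criterion]\label{thm:inter}
Let Assumption~\ref{as:supp} hold and let $0\le r<\gamma\le d$. The following are equivalent.
\begin{enumerate}
\item The ATE is identified in the $\fS_{\gamma,r}$-PIV model.
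\item $Z$ is pairwise relevant for $\fS_{\gamma,r}$.
\item For almost every $x$, any two sets of $\gamma$ instruments have a link that is active at $x$.
\end{enumerate}
For $r=0$ they are also equivalent to identification in the smaller model in which some set of at least $\gamma$ instruments is valid, even if the outcomes are restricted to be binary.
\end{theorem}

A link has at most $2r+2$ elements, whatever $d$ and $\gamma$ are. By comparison, the closed span of $\fS_{\gamma,r}$ contains every square-integrable function of $X$ and any $d-\gamma+r$ instruments. Theorem~1 of \citet{chen2026} therefore needs an interaction of order at least $d-\gamma+r+1$.

For $r=0$, let $G_x$ be the graph on $\{1,\dots,d\}$ with an edge $ij$ when $\{i,j\}$ is active at $x$ and a loop at $i$ when $\{i\}$ is active. Write $i\sim j$ for adjacency, loops included. Let $\tau(G)$ be the largest $k\ge0$ for which there are two $k$-sets $\nu,\mu$, possibly overlapping, with $i\not\sim j$ for all $i\in\nu$ and $j\in\mu$. Let $\psi_{ij}$ be the pair functional of Section~\ref{sec:frame} for the spaces $\cS_{\{i\},0}$ and $\cS_{\{j\},0}$.

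\begin{corollary}[Graph criterion]\label{cor:graph}
Under Assumption~\ref{as:supp}, in the model with a valid set of at least $\gamma$ instruments,
\[
\text{the ATE is identified}\quad\Longleftrightarrow\quad\gamma>\tau(G_X)\ \text{almost surely}.
\]
If a fixed graph $G$ with $\tau(G)<\gamma$ is contained in $G_X$ almost surely, then $\psi$ is the $\gamma$th smallest of the $d$ numbers
\[
M_i=\max_{j:\,j\sim i\text{ in }G}\psi_{ij},\qquad\text{where }\max\emptyset=-\infty.
\]
With any symmetric estimates $\hat\psi_{ij}$ in this formula, the error is at most the largest $|\hat\psi_{ij}-\psi|$ over the edges and loops of $G$ that touch the valid set.
\end{corollary}

The last formula needs at most $d(d+1)/2$ fits and no search over subsets. It is uniformly root-$n$ consistent if conditions (a)--(c) of Assumption~\ref{as:dml} hold for the edges and loops touching the valid set.

\begin{example}[Additive first stage]
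If $G_x$ consists of the $d$ loops, then $\tau=\lfloor d/2\rfloor$. The criterion is the majority rule, here with heterogeneous effects and unrestricted effects of the invalid instruments.
\end{example}

\begin{example}[Quadratic first stage]
Let $Z$ have support $\{-1,1\}^d$, with $d\ge2$ and $\pi(z)=(d^{-1}\sum_jz_j)^2$. All pairs interact, so $\tau=0$ and one valid instrument suffices. The relevance conditions of \citet{sun2023} and \citet{chen2026} hold only for $\gamma\ge d-1$.
\end{example}

\begin{example}[Sparse interactions]
Suppose that $G_x$ contains a $D$-regular graph whose nontrivial eigenvalues have modulus at most $\omega$. By the expander mixing lemma \citep{hoory2006}, two $k$-sets are joined by at least $Dk^2/d-\omega k$ ordered adjacent pairs. Hence $\gamma>\omega d/D$ suffices. Since there are arbitrarily large graphs with $\omega\le2\sqrt D$, any fixed fraction of valid instruments can suffice with $O(d)$ two-way interactions.
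\end{example}

\section{Minimax analysis}\label{sec:minimax}
In this section $Z$ takes values in a finite set $\cZ$, and $\cS_\lambda=\{f:f(\cdot,X)\in V_\lambda\}$ for subspaces $V_1,\dots,V_N$ of $\R^{\cZ}$ that contain the constants.

\subsection{A fixed valid space}
Let $X$ be empty and $Z$ uniform, and fix a first stage with $\kappa_{\min}=\min_{\lambda,\mu}\kappa_{\lambda\mu}>0$. Let $\mathcal Q$ consist of the $\fS$-PIV laws with this first stage, $|Y|\le1$, $|\psi|\le1$ and $\Var(Y-A\psi\mid Z)\ge1/2$. Assumption~\ref{as:dml} holds with $\hat q=q=\rho_{\lambda\mu}/\kappa_{\lambda\mu}$ and plug-in estimates of $h$ and $s$ from the cell means. Moreover $\bar\sigma^2\le4/\kappa_{\min}$. Theorem~\ref{thm:est}(a) thus bounds the error by
\begin{equation}\label{eq:upper}
\sqrt{\frac{8\log(2N/\alpha)}{n\kappa_{\min}}}
\end{equation}
with asymptotic probability at least $1-\alpha$.

\begin{theorem}[Lower bounds]\label{thm:lower}
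For all large $n$, every estimator $T$ satisfies $\sup_{P\in\mathcal Q}P(|T-\psi|\ge a_n)\ge1/4$ in each of the following cases.
\begin{enumerate}
\item The family and the first stage are arbitrary, and $a_n=\frac14(n\kappa_{\min})^{-1/2}$.
\item $\cZ=\{-1,1\}^d$ with $d\ge2$, the family is $\fS_{1,0}$, $\pi(z)=\frac12+\theta\sum_{i<j}z_iz_j$ with $0<\theta\le d^{-2}$, and $a_n=\frac14\{\log N/(n\kappa_{\min})\}^{1/2}$. Here $N=d$ and $\kappa_{\min}=\theta^2$.
\end{enumerate}
\end{theorem}

The weakest pair therefore determines the error up to a factor of order $\sqrt{\log(2N)}$, and this factor is needed already in the model with one valid instrument.

\subsection{A valid space that varies with the covariates}
Now let $X\in\{1,\dots,m\}$, and fix $\epsilon>0$ and $C_*\ge|\cZ|$. Call $v\in\R^{\cZ}$ \emph{separated} if its Euclidean distance from every $V_\lambda+V_\mu$ is at least $\epsilon$. Let $\mathcal P_m$ consist of the causal laws under which $Z$ is an $\cS_\ell$-PIV for some rule $\ell$, $|Y|\le1$, each $\pi(\cdot,x)$ is separated, and
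\[
(C_*m)^{-1}\le\Pr(Z=z,X=x)\le C_*/m\quad\text{for all }z,x.
\]

\begin{theorem}[Covariate-dependent validity]\label{thm:strata}
Put $V=V_1+\dots+V_N$. The following hold for all large $n$ and $2\le m\le n/(\log n)^2$, with constants independent of $m$ and $n$.
\begin{enumerate}
\item If $V$ contains a separated vector $\pi^0\in[0,1]^{\cZ}$, then
\[
\inf_T\sup_{P\in\mathcal P_m}\E_P|T-\psi|\ \asymp\ \sqrt{\frac{m}{n\log m}}.
\]
The lower bound holds even if $(Z,X)$ is known to be uniform and the first stage is known to be $\pi^0$.
\item Over the laws in $\mathcal P_m$ for which each $\pi(\cdot,x)$ has distance at least $\epsilon$ from $V$, the minimax risk is $O(n^{-1/2}+m/n)$.
\end{enumerate}
\end{theorem}

The toy example falls under part~(a), and the condition in part~(b) is the relevance condition of \citet{chen2026} for the span. That condition is unnecessary for identification, and unnecessary for root-$n$ inference when the valid space is fixed. It is what preserves the root-$n$ rate when validity may change freely across a growing number $m\le\sqrt n$ of strata.

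\section{Connections to existing literature}\label{sec:lit}
\subsection{Invalid IV}
The closest results are those of \citet{chen2026} and \citet{sun2023}. The latter also show that their high-order interaction condition is necessary for a regular asymptotically linear estimator to exist. This is consistent with Theorem~\ref{thm:est}, because $\hat\psi$ is in general not regular.

The order statistic in Corollary~\ref{cor:graph} extends the median estimator of \citet{han2008}. The plurality rule \citep{guo2018}, and its analogue for heterogeneous effects \citep{hartford2021}, restrict how far the invalid instruments can agree with one another. We impose no such restriction. \citet{bu2026} use low-order interactions as instruments when the direct effects are additive, whereas our invalid instruments may interact arbitrarily in the outcome. \citet{guo2022} select a violation space from candidate bases under a constant effect. \citet{kang2022} take a union of confidence intervals over candidate valid sets. Our set $\hat C$ adds an intersection over second candidates, which is what guarantees its root-$n$ diameter. For $d=2$ binary instruments, $\psi_{12}$ is the instrumented difference-in-differences functional of \citet{ye2023}, as shown by \citet{chen2026}.

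\subsection{Functional estimation over nonconvex sets}
Sums of pairs govern injectivity on a union of subspaces in sampling theory \citep{lu2008}. \citet{cai2004} and \citet{juditsky2020} estimate linear functionals over finite unions of convex sets by combining pairwise estimators, at a logarithmic cost. Our min--max rule comes from this line of work. The proof of Theorem~\ref{thm:strata} uses polynomial approximation and moment matching, as developed for nonsmooth functionals by \citet{lepski1999} and \citet{cai2011}. In our problem the functional is linear on each subspace, and the nonsmoothness comes from a linear relation among the subspaces.

\section{Discussion}
For PIV models with an unknown projection space, identification is decided by sums of two candidate spaces. For $\gamma$ valid instruments out of $d$, it is decided by the graph of two-way interactions in the first stage.

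The identification results cover arbitrary families, but the inference results concern fixed finite families and assume product rates for the nuisance estimators. We have shown that the logarithm in \eqref{eq:upper} is necessary for one natural family, and have not determined the best factor for each family. Inference with many weak interactions and numerical performance remain to be studied.

\appendix
\section*{Appendix}
\section{Proof of Propositions}
\subsection{Proof of Proposition~\ref{prop:obs}}
For $f\in\cS^\perp$, consistency and Definition~\ref{def:piv} give
\[
\E[f(\xi-\pi h)]=\E[fY(0)]+\E[fA\{Y(1)-Y(0)-h(X)\}]=0.
\]
As $\cS$ is closed, $s\in\cS$. For the converse, set $Y(a)=Y+(a-A)g(X)$. Then $Y(A)=Y$ and $\E[Y(0)\mid Z,X]=\xi-\pi g\in\cS$. The effect $Y(1)-Y(0)=g(X)$ is constant given $X$, so the covariance condition holds. \qed

\subsection{Proof of Proposition~\ref{prop:valid}}
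By Assumption~\ref{as:valid}(a), $\E[Y(a)\mid A,U,Z,X]=\E[Y(a)\mid U,W]$, and the law of $U$ given $(Z,X)$ depends only on $W$. Hence $\E[Y(0)\mid Z,X]$ is a function of $W$ and lies in $\cS_{\nu,r}$.

Put $t(U,W)=\E[Y(1)-Y(0)\mid U,W]-h(X)$. Part~(b) gives $\E[t\mid Z,X]=0$. Moreover,
\[
g:=\E[A\{Y(1)-Y(0)-h(X)\}\mid Z,X]=\E[\Pr(A=1\mid U,Z,X)\,t\mid Z,X].
\]
Under the first alternative in part~(c), $g=0$. Under the second, $g=\sum_e\E[b_et\mid Z,X]$, and the term indexed by $e$ belongs to $L_2(Z_e,W)$. In both cases $g\in\cS_{\nu,r}$. For $f\in\cS_{\nu,r}^\perp$, the covariance in Definition~\ref{def:piv} equals $\E[fg\mid X]=0$. \qed

\section{Proof of Theorems}
We use two further lemmas, proved in Appendix~\ref{app:lem}.

\begin{lemma}\label{lem:pair}
Let Assumption~\ref{as:supp} hold, let $|\nu|,|\mu|>r$, and let $\kappa_{\nu\mu}$ correspond to $\cS_{\nu,r}$ and $\cS_{\mu,r}$. For measurable $B$, the following are equivalent:
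\begin{enumerate}[label=(\roman*)]
\item $\kappa_{\nu\mu}=0$ almost surely on $B$;
\item for almost every $x\in B$, no link between $\nu$ and $\mu$ is active at $x$;
\item $\pi1_B=u+v$ for bounded functions $u\in\cS_{\nu,r}$ and $v\in\cS_{\mu,r}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:construct}
Fix a law of $(X,Z,A)$ and functions $g(X)$ and $f(Z,X)$ with $2|g|+|f|\le1$. There is a causal law $P_{g,f}$ with this marginal, with potential outcomes in $\{-1,1\}$, and with
\[
h=g,\qquad \E[Y\mid A,Z,X]=\pi g+f.
\]
Under $P_{g,f}$, $Z$ is an $\cS$-PIV for every proper $\cS$ containing $f$. If $f$ does not depend on $Z_\nu$, then $\nu$ is valid.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:id}}
Part~(a) is Proposition~\ref{prop:obs}, applied to each member of the family.

For part~(b), suppose that \eqref{eq:iff} holds and that $\xi-\pi g_1\in\cS_\lambda$ and $\xi-\pi g_2\in\cS_\mu$. Then $\pi(g_1-g_2)\in\cS_\lambda+\cS_\mu$. For $t>0$, let $B=\{|g_1-g_2|>t\}$. Multiplication by the bounded function $1_B/(g_1-g_2)$ gives $\pi1_B\in\cS_\lambda+\cS_\mu$, so $B$ is null. Hence $g_1=g_2$, and the set in part~(a) has at most one element.

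Conversely, let $\pi1_B=u+v$ with $u\in\cS_\lambda$, $v\in\cS_\mu$ and $\Pr(X\in B)>0$. Take $Y=u(Z,X)$. Then $\xi=u\in\cS_\lambda$ and $\xi-\pi1_B=-v\in\cS_\mu$. By part~(a), both $0$ and $\Pr(X\in B)$ are compatible ATE values.

The projection of $\pi1_B$ onto $\cS_{\lambda\mu}^\perp$ is $1_B\rho_{\lambda\mu}$. Therefore
\begin{equation}\label{eq:kzero}
\pi1_B\in\cS_{\lambda\mu}\quad\Longleftrightarrow\quad\kappa_{\lambda\mu}=0\text{ almost surely on }B,
\end{equation}
which completes part~(b).

For part~(c), let $Z$ be an $\cS_{\lambda_0}$-PIV. For every $\mu$ we have $s\in\cS_{\lambda_0\mu}$, so conditional orthogonality gives
\begin{equation}\label{eq:row}
\E[\rho_{\lambda_0\mu}Y\mid X]=h(X)\E[\rho_{\lambda_0\mu}\pi\mid X]+\E[\rho_{\lambda_0\mu}s\mid X]=h(X)\kappa_{\lambda_0\mu}(X).
\end{equation}
Thus $h_{\lambda_0\mu}=h$ and $\psi_{\lambda_0\mu}=\psi$ for all $\mu$, and Lemma~\ref{lem:saddle} applies.

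Finally, if $Z$ is an $\cS_\ell$-PIV, then $I\{\ell(X)=\lambda_0\}s\in\cS_{\lambda_0}$ for each $\lambda_0$. Hence \eqref{eq:row} holds on $\{\ell(X)=\lambda_0\}$, and we apply Lemma~\ref{lem:saddle} at each value of $X$. \qed

\subsection{Proof of Theorem~\ref{thm:est}}
Fix a pair $\{\lambda_0,\mu\}$ and a fold, and condition on the training data. Since $\E[Y-Ah-s\mid Z,X]=0$, we have $\E\varphi=\psi$. Put $b=\pi(h-\hat h)+s-\hat s$. Because $s-\hat s\in\cS_{\lambda_0\mu}$ and $\E[q\pi\mid X]=1$, we have $\E[qb]=\E[h-\hat h]$. It follows that
\[
|\E[\hat\varphi-\varphi]|=|\E[\hat h-h]+\E[\hat qb]|=|\E[(\hat q-q)b]|\le\delta_1\delta_2.
\]
Also,
\[
\hat\varphi-\varphi=\hat h-h+(\hat q-q)(Y-A\hat h-\hat s)+q\{A(h-\hat h)+s-\hat s\}.
\]
The inequality $\|qf\|_2\le\|q\|_3\|f\|_\infty^{2/3}\|f\|_2^{1/3}$ shows that $\|\hat\varphi-\varphi\|_2\lesssim\delta_1+\delta_2+\delta_2^{1/3}$. Chebyshev's inequality within each fold now yields, uniformly over $\mathcal P$,
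\[
\hat\psi_{\lambda_0\mu}-\psi=\frac1n\sum_{i=1}^n\{\varphi(O_i)-\psi\}+o_p(n^{-1/2}).
\]
By conditional Markov's inequality, the empirical $L_2$ norm of $\hat\varphi-\varphi$ is $o_p(1)$. The third absolute moments of $\varphi$ are uniformly bounded and its variance is bounded below. Hence $\hat\sigma_{\lambda_0\mu}/\sigma_{\lambda_0\mu}\to1$ in probability uniformly, and the Berry--Esseen theorem gives uniform asymptotic normality of $\hat\psi_{\lambda_0\mu}$.

In particular, $\lambda_0\in\hat\Lambda$ with probability tending to one uniformly. On this event Lemma~\ref{lem:saddle} gives $|\hat\psi-\psi|\le\max_\mu|\hat\psi_{\lambda_0\mu}-\psi|$. A union bound over $N$ normal tails proves part~(a).

The intervals $I_{\lambda_0\mu}$ all contain $\psi$ with probability at least $1-\alpha-o(1)$, and then $\psi\in\hat C$. By symmetry, $\hat C\subseteq\bigcup_\lambda I_{\lambda\lambda_0}$. Every point of this union is within $O_p(n^{-1/2})$ of $\psi$, which proves part~(b).

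Under the conditions of part~(c), for $\lambda\ne\lambda_0$ the difference $\hat\psi_{\lambda\lambda}-\hat\psi_{\lambda\lambda_0}$ has a nonzero limit, and both corresponding intervals shrink. With probability tending to one, $\hat\Lambda=\{\lambda_0\}$ and $I_{\lambda\lambda}\cap I_{\lambda\lambda_0}=\emptyset$ for all $\lambda\ne\lambda_0$. \qed

\subsection{Proof of Theorem~\ref{thm:inter} and Corollary~\ref{cor:graph}}
Lemma~\ref{lem:pair} shows that (b) and (c) are equivalent. Theorem~\ref{thm:id} shows that (b) implies (a). By Proposition~\ref{prop:valid}, (a) implies identification in the smaller model.

Suppose that (c) fails. There are finitely many pairs, so some $\nu,\mu$ have no active link on a set $B$ of positive probability. Write $\pi1_B=u+v$ as in Lemma~\ref{lem:pair}. For small $t>0$, consider the laws $P_{0,\,tu}$ and $P_{t1_B,\,-tv}$ of Lemma~\ref{lem:construct}. Under both, $Y\in\{-1,1\}$ and $\E[Y\mid A,Z,X]=tu$, so they give the same law of $O$. Their ATEs are $0$ and $t\Pr(X\in B)$. Both belong to the $\fS_{\gamma,r}$-PIV model. If $r=0$, then $\nu$ is valid under the first and $\mu$ is valid under the second. This proves the theorem.

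For $r=0$, links are edges and loops, so (c) states that $\gamma>\tau(G_X)$. To prove the formula, let $\nu$ consist of $\gamma$ members of the valid set. For $i\in\nu$, $Z$ is an $\cS_{\{i\},0}$-PIV. If also $j\sim i$ in $G$, then $\kappa_{ij}>0$ by Lemma~\ref{lem:pair}, and $\psi_{ij}=\psi$ by \eqref{eq:row}. Let $\eta$ bound the errors $|\hat\psi_{ij}-\psi|$ on these edges and loops, and define $\hat M_i$ from the estimates. The $\gamma$ indices $i\in\nu$ have $\hat M_i\le\psi+\eta$. Since $\tau(G)<\gamma$, every set of $\gamma$ indices contains some $i$ adjacent to $\nu$, and this index has $\hat M_i\ge\psi-\eta$. The $\gamma$th smallest value is therefore within $\eta$ of $\psi$. Taking $\hat\psi_{ij}=\psi_{ij}$ gives the population formula. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
It suffices to find two laws of the sample, or mixtures of such laws, with ATEs $0$ and $t\ge2a_n$ and total variation distance at most $1/2$. We use Lemma~\ref{lem:construct} with $t\to0$, so all the laws belong to $\mathcal Q$ for large $n$. If three conditional laws of a sign $Y$ have means $m_0$, $m_0+f_1$ and $m_0+f_2$, then the likelihood ratios $L_1,L_2$ with respect to the first satisfy
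\begin{equation}\label{eq:lr}
\E_0[L_1L_2]=1+\E[f_1f_2/(1-m_0^2)].
\end{equation}

(a) For a pair attaining $\kappa_{\min}$, write $\pi=u+v+\rho_{\lambda\mu}$ with $u\in V_\lambda$ and $v\in V_\mu$. The outcome means under $P_{0,tu}$ and $P_{t,-tv}$ are $tu$ and $tu+t\rho_{\lambda\mu}$. By \eqref{eq:lr}, their chi-squared divergence is at most $2t^2\kappa_{\min}$ for small $t$. With $t=\frac12(n\kappa_{\min})^{-1/2}$, the Kullback--Leibler divergence between the samples is at most $1/2$. Pinsker's inequality gives the required bound.

(b) For $i\ne j$, the space $\cS_{\{i\},0}+\cS_{\{j\},0}$ is spanned by the multilinear monomials that do not contain both $z_i$ and $z_j$. Hence $\kappa_{ij}=\theta^2$, and similarly $\kappa_{ii}=(d-1)\theta^2$. Put
\[
u=\theta\sum_{2\le i<j}z_iz_j,\qquad v_j=\frac12+\theta\sum_{i\ne1,j}z_1z_i,\qquad t^2=\frac{\log d}{2n\theta^2}.
\]
Instrument $1$ is valid under $P_{0,tu}$, and instrument $j\ge2$ is valid under $P_{t,-tv_j}$. The outcome means are $tu$ and $tu+t\theta z_1z_j$. For the uniform mixture of the sample laws over $j\ge2$, \eqref{eq:lr} gives
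\[
1+\chi^2=\frac1{(d-1)^2}\sum_{j,k\ge2}\Bigl(1+t^2\theta^2\,\E\frac{Z_jZ_k}{1-t^2u^2}\Bigr)^n
\longrightarrow\frac{\sqrt d+d-2}{d-1}=1+\frac1{\sqrt d+1}.
\]
The total variation distance is at most $\frac12\sqrt{\chi^2}\le\frac12$ for large $n$. \qed

\subsection{Proof of Theorem~\ref{thm:strata}}
\begin{proof}[Lower bound in part (a)]
Take $(Z,X)$ uniform and $\pi=\pi^0$. For $m$ below any fixed $m_0$, the two laws $P_{0,0}$ and $P_{t,0}$ with $t=1/(2\sqrt n)$ give the bound, as in the preceding proof. We may thus assume that $m$ is large.

Since $\pi^0\in V$, there are vectors $w_0=\pi^0$ and $w_j\in V_j$, $1\le j\le N$, with
\begin{equation}\label{eq:rel}
w_0+w_1+\dots+w_N=0.
\end{equation}
Put $M=\max_j|w_j|_\infty$, $k=\lceil2\log_2m\rceil$ and $\delta^2=km/(8\mathrm e\,nM^2)$. Then $\delta\to0$ uniformly in $m$.

Bernstein's inequality states that $|p'(0)|\le k\sup_{[-1,1]}|p|$ for polynomials of degree at most $k$. By the Hahn--Banach and Riesz theorems, there is a signed measure $\sigma$ on $[-1,1]$ of total variation at most one with $\int p\,d\sigma=p'(0)/k$ for all such $p$. Its total mass is zero. Adding the same atom at zero to its positive and negative parts gives probability measures $\sigma_\pm$ with $\sigma_+-\sigma_-=\sigma$.

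Define two priors as follows. Independently for each $x$, draw $j_x$ uniformly from $\{0,\dots,N\}$ and, independently, $t_x$ from $\sigma_\pm$. Use the law $P_{g,f}$ with
\[
g(x)=\delta t_xI\{j_x=0\},\qquad f(z,x)=\delta t_xw_{j_x}(z)I\{j_x\ge1\}.
\]
It belongs to $\mathcal P_m$ for large $n$, and $\E[Y\mid A,Z,X=x]=\delta t_xw_{j_x}(Z)$. The prior means of $\psi$ differ by $D=\delta/\{k(N+1)\}$, and both prior variances are at most $\delta^2/m$.

Condition on all the $(X_i,Z_i,A_i)$, whose law is the same under both priors. Except with probability at most $m\exp\{-n/(3m)\}=o(1)$, every stratum has size $n_x\le2n/m$. Relative to independent fair signs, the outcomes in stratum $x$ have density
\[
\prod_{i:X_i=x}\{1+t\delta w_j(Z_i)Y_i\}=\sum_{l\ge0}t^lH_l(j),
\]
where $H_l(j)$ is the $l$th elementary symmetric polynomial in the variables $\delta w_j(Z_i)Y_i$. The two mixture densities differ by
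\[
\frac1{N+1}\sum_{j=0}^N\sum_{l\ge0}H_l(j)\int t^l\,d\sigma(t).
\]
The terms with $l=0$ or $2\le l\le k$ vanish by the choice of $\sigma$. The terms with $l=1$ sum to zero by \eqref{eq:rel}. For $l>k$, orthogonality of products of signs gives
\[
\|H_l(j)\|_2^2\le\binom{n_x}{l}(\delta M)^{2l}\le(\mathrm e\,n_x\delta^2M^2/l)^l\le4^{-l}.
\]
The total variation distance is thus at most $2^{-k}$ per stratum, and at most $1/m+o(1)$ for the whole sample.

By Chebyshev's inequality, $\psi$ is within $D/4$ of its prior mean except with probability at most $16k^2(N+1)^2/m$. Compare any estimator with the midpoint of the two prior means. This gives a test whose two error probabilities sum to at least $1-1/m-o(1)$. For large $m$ and $n$, the estimation error is therefore at least $D/4$ with probability at least $1/4$ under one of the priors. Finally, $D\asymp\{m/(n\log m)\}^{1/2}$.
\end{proof}

\begin{proof}[Upper bound in part (a)]
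\emph{Step 1: a Lipschitz representation.} Let $\vartheta_x=(\xi(\cdot,x),\pi(\cdot,x))\in[-1,1]^J$, where $J=2|\cZ|$. Let $\Pi_{\lambda\mu}$ be the Euclidean projection onto $(V_\lambda+V_\mu)^\perp$. On $[-1,1]^J$, define
\[
F(\xi,\pi)=\min_\lambda\max_\mu\frac{\langle\Pi_{\lambda\mu}\pi,\xi\rangle}{\max\{|\Pi_{\lambda\mu}\pi|^2,\epsilon^2\}},
\]
and extend $F$ to $\R^J$ by clipping its arguments. Then $F$ is bounded and Lipschitz. Since $\xi(\cdot,x)-h(x)\pi(\cdot,x)\in V_{\ell(x)}$, Lemma~\ref{lem:saddle} gives $F(\vartheta_x)=h(x)$.

\emph{Step 2: sample splitting.} Put $k=\max\{1,\lfloor c_1\log m\rfloor\}$, where $c_1\in(0,1]$ is chosen below, and $b=\lfloor n/(10C_*mk)\rfloor$. For large $n$, $b\asymp n/(mk)$. Extend the first half of the sample to an infinite independent sequence, and use its first $2kb$ observations in each cell $(z,x)$. These observations are independent and follow the respective cell laws. By Chernoff's bound, they all belong to the actual first half except with probability at most $|\cZ|m\exp(-cn/m)=O(1/n)$. The feasible estimator returns zero on this exceptional event and is otherwise clipped to $[-\sup|F|,\sup|F|]$. It therefore suffices to analyze the unclipped estimator based on the extended sequence.

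Fix $x$. Use $kb$ observations per cell to form the vector $\tilde\vartheta$ of cell means of $Y$ and $A$. Split the rest into $k$ batches of $b$ per cell, with mean vectors $\hat\vartheta_1,\dots,\hat\vartheta_k$. For a constant $C_0\ge1$, put
\[
R=C_0b^{-1/2},\qquad u=\frac{\vartheta_x-\tilde\vartheta}{R},\qquad \hat u_i=\frac{\hat\vartheta_i-\tilde\vartheta}{R},\qquad \Phi(v)=\frac{F(\tilde\vartheta+Rv)-F(\tilde\vartheta)}{R}.
\]
The function $\Phi$ vanishes at zero and has the Lipschitz constant of $F$. Hoeffding's inequality gives $(\E|u|_\infty^{2k})^{1/(2k)}\le C/C_0$.

\emph{Step 3: polynomial approximation.} By Jackson's theorem, applied in each coordinate, there is a polynomial $p$ of total degree at most $k$, depending linearly and measurably on $\Phi$, with $|p-\Phi|\le C/k$ on $[-1,1]^J$. Its tensor Chebyshev expansion has at most $(k+1)^J$ terms with uniformly bounded coefficients. The absolute coefficients of the Chebyshev polynomial of degree $l$ sum to at most $3^l$. Hence the absolute monomial coefficients of $p$ sum to at most $C_1^k$. Considering separately $|v|_\infty\le1$ and $|v|_\infty>1$, we obtain
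\[
|p(v)-\Phi(v)|\le C/k+(C_2|v|_\infty)^k\qquad(v\in\R^J).
\]
The constants $C_1,C_2\ge1$ do not depend on $C_0$ or $c_1$. Choose $C_0$ so that $(\E|u|_\infty^{2k})^{1/(2k)}\le1/(2C_2)$.

Form $\hat p$ by replacing each monomial $v_{j_1}\cdots v_{j_l}$ of $p$ with $(\hat u_1)_{j_1}\cdots(\hat u_l)_{j_l}$. Set $\hat h(x)=F(\tilde\vartheta)+R\hat p$. Then $\hat h(x)-h(x)=R\{\hat p-\Phi(u)\}$ and $\E[\hat p\mid\tilde\vartheta]=p(u)$, so
\[
|\E\hat h(x)-h(x)|\le R(C/k+2^{-k})\lesssim R/k.
\]
Given $\tilde\vartheta$, each coordinate of $\hat u_i$ has second moment at most $1+|u|_\infty^2$. Therefore $\E\hat p^2\le C_1^{2k}\E(1+|u|_\infty^2)^k\le2^{k+1}C_1^{2k}$. Consequently,
\[
\E\{\hat h(x)-h(x)\}^2\le R^2C_3^k
\]
for a constant $C_3$ independent of $c_1$. Choose $c_1$ so small that $C_3^k\lesssim\sqrt m$.

\emph{Step 4: averaging.} Let $T$ be the average of $\hat h(X_i)$ over the second half of the sample. Its bias is $O(R/k)$. The $\hat h(x)$ are independent across strata and $\Pr(X=x)\lesssim1/m$, so
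\[
\Var(T)\lesssim\frac{R^2\sqrt m}{m}+\frac{1+R^2\sqrt m}{n}\lesssim\frac{R^2}{k^2}+\frac1n.
\]
Since $R^2/k^2\asymp m/(n\log m)\gtrsim1/n$, the upper bound follows.
\end{proof}

\begin{proof}[Proof of part (b)]
Let $\Pi$ be the Euclidean projection onto $V^\perp$. Let $\zeta$ be a smooth positive function on $[0,\infty)$ with $\zeta(t)=t$ for $t\ge\epsilon^2$, and put $F(\xi,\pi)=\langle\Pi\pi,\xi\rangle/\zeta(|\Pi\pi|^2)$. Then $F(\vartheta_x)=h(x)$, and $F$ has bounded first and second derivatives on $[-1,1]^J$. The vector $\tilde\vartheta$ of Step~2 is unbiased with variance $O(m/n)$. By Taylor's theorem, $\hat h(x)=F(\tilde\vartheta)$ has bias and variance $O(m/n)$. Averaging as in Step~4 gives bias $O(m/n)$ and variance $O(1/n)$.
\end{proof}

\section{Proof of Lemmas}\label{app:lem}
\subsection{Proof of Lemma~\ref{lem:saddle}}
We have $\inf_\lambda M_{\lambda\lambda_0}\le\inf_\lambda\sup_\mu M_{\lambda\mu}\le\sup_\mu M_{\lambda_0\mu}$, and $M_{\lambda\lambda_0}=M_{\lambda_0\lambda}$. \qed

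\subsection{Proof of Lemma~\ref{lem:pair}}
Each argument $(Z'_c,Z_{-c},X)$ in the definition of $\Delta_e$ has law $Q$. By Assumption~\ref{as:supp}, $\Delta_e$ is therefore well defined on $L_2(Z,X)$ and preserves almost sure convergence. Also, $\Delta_ef=0$ whenever $f$ does not depend on some coordinate in $e$.

Assume (i), and let $e=\nu'\cup\mu'$ be a link. Each summand in the definition of $\cS_{\nu,r}$ omits a coordinate of $\nu'$, and each summand for $\cS_{\mu,r}$ omits a coordinate of $\mu'$. By \eqref{eq:kzero}, $\pi1_B$ is an $L_2$ limit of sums of such functions, and hence an almost sure limit along a subsequence. Thus $1_B\Delta_e\pi=0$, which is (ii).

Assume (ii), and put $f=\pi1_B$. Let $T_j$ integrate out $Z_j$ with respect to its law given $X$. These operators commute, so $f=\sum_cf_c$ over all $c\subseteq\{1,\dots,d\}$, where
\[
f_c=\prod_{j\in c}(I-T_j)\prod_{j\notin c}T_j\,f.
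\]
Each $f_c$ is bounded and depends only on $(Z_c,X)$. For a link $e$, integrating $Z'$ out of $\Delta_ef=0$ gives $\prod_{j\in e}(I-T_j)f=0$. Hence $f_c=0$ whenever $c$ contains a link, that is, whenever $|c\cap\nu|>r$ and $|c\cap\mu|>r$. Let $u$ be the sum of the $f_c$ with $|c\cap\nu|\le r$, and let $v$ be the sum of the others. Then $u\in\cS_{\nu,r}$ and $v\in\cS_{\mu,r}$, which is (iii).

Finally, (iii) implies (i) by \eqref{eq:kzero}. \qed

\subsection{Proof of Lemma~\ref{lem:construct}}
Let $U$ be uniform on $(0,1)$ and independent of $(Z,X)$, and set $A=I\{U\le\pi(Z,X)\}$. Given $(U,Z,X)$, draw independent signs $Y(0),Y(1)$ with means
\[
\E[Y(a)\mid U,Z,X]=g(X)(a+2U-1)+f(Z,X)\in[-1,1].
\]
Since $\E[2U-1\mid A,Z,X]=\pi-A$, we obtain $\E[Y\mid A,Z,X]=\pi g+f$. Furthermore,
\[
\E[Y(0)\mid Z,X]=f,\qquad \E[Y(1)-Y(0)\mid A,U,Z,X]=g(X).
\]
These identities give $h=g$ and both PIV conditions. If $f$ does not depend on $Z_\nu$, then the law of $Y(a)$ given $(A,U,Z,X)$ depends only on $(U,Z_{-\nu},X)$. Assumption~\ref{as:valid} then holds with the first alternative in part~(c). \qed

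\end{document}
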